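\documentclass[10pt]{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\def\RR{{\mathbb{R}}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Tingley's problem for arbitrary domains]{A solution to Tingley's problem for boundaries of arbitrary domains in finite dimensional normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B04, Secondary 46B20, 52A21, 53C24.}

\keywords{Tingley's problem; extension of isometries; John ellipsoid; boundary rigidity; Banach--Mazur distance}


\begin{abstract} Let $\Omega$ be a bounded domain in an $n$-dimensional real normed space $X$, and let $f$ be an isometric embedding of $\partial\Omega$ into a normed space $Y$ of dimension at most $n$. We prove that $f$ extends to an affine isometry of $X$ onto $Y$. No convexity or regularity of $\Omega$ is assumed, and nothing is assumed about the image of $f$. We also prove a stability theorem which is uniform in the domain: if $\dim Y=n$ and the boundary of some bounded open subset of $X$ admits a $(1+\varepsilon)$-bi-Lipschitz embedding into $Y$, then the Banach--Mazur distance from $X$ to $Y$ is at most $1+C_n\varepsilon^{1/(2n+2)}$, where $C_n$ depends only on $n$. Thus every compact set which separates a finite dimensional normed space determines the norm, and does so stably. A short proof of the finite dimensional case of Tingley's problem is included as a special case.
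\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

All spaces in this note are real, and each subset of a normed space carries the distance given by the norm. A \emph{domain} is a non-empty connected open set. By a theorem of Mankiewicz \cite{Mank}, an isometry from a domain in a normed space $X$ onto a domain in a normed space $Y$ is the restriction of an affine isometry of $X$ onto $Y$. In 1987, D. Tingley \cite{Ting} asked if the same conclusion holds for a surjective isometry $f:S(X)\to S(Y)$ between the unit spheres, which have no interior points.\smallskip

For a long time the problem was studied one class of spaces at a time, mostly through the faces of the unit ball. A.M. Peralta and R. Tanaka \cite{PeTa} solved it in this way for compact C$^*$-algebras and for a large class of weakly compact JB$^*$-triples. Von Neumann algebras \cite{FePe} and unital C$^*$-algebras \cite{MoOz} came afterwards, and T. Banakh \cite{Ban} settled the two-dimensional case. In September 2026 a preprint by OpenAI \cite{OAI} gave a positive answer for the unit spheres of all Banach spaces. In the same month, J. Nakamura and R. Tanaka \cite{NaTa} established the affine rigidity of boundaries of convex bodies in finite dimensional normed spaces.\smallskip

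These two results concern convex surfaces. The argument in \cite{OAI}, for instance, depends on the fact that each ray from an interior point meets the sphere exactly once, and on estimates which tie the sphere to the norm. Mankiewicz's theorem needs no such hypotheses, and it is natural to ask which property of a sphere is responsible for its rigidity. We show that, in finite dimensions, it is enough that the set encloses something.\smallskip

Our first main result (Theorem \ref{thm rigidity}) states that if $\Omega$ is a domain of finite measure in a finite dimensional normed space $X$, and $\dim Y\leq \dim X$, then every isometric embedding $f:\partial\Omega\to Y$ extends to an affine isometry of $X$ onto $Y$. The boundary may be disconnected, non-rectifiable, or of positive Lebesgue measure. In particular, every closed connected topological hypersurface is rigid (Corollary \ref{c hypersurfaces}). The method also applies to a class of non-convex quasi-norms (Corollary \ref{c quasi}).\smallskip

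Our second main result (Theorem \ref{thm stability}) bounds the Banach--Mazur distance between $X$ and $Y$ in terms of the bi-Lipschitz constant of $f$, \emph{with no dependence on $\Omega$}. The open set can be arbitrarily thin or irregular, so this does not follow from the first theorem by passing to a limit.\smallskip

Both proofs start by extending finitely many scalar functions and reassembling them with John's decomposition of the identity. This device is not new. It goes back to the work of D. Burago and S. Ivanov on asymptotic volumes and minimal fillings \cite{BuIv95,BuIv10}, and to Ivanov's study of the inscribed Riemannian volume \cite{Iv}; see also \cite{BCS} for rigidity statements of this kind about Euclidean convex bodies. Its linear prototype is the computation of the $2$-summing norm of the identity in \cite{GaGo}. Here we apply it to both $f$ and $f^{-1}$, and integrate the trace of the derivative of the composition. This avoids any comparison between the regions bounded by $\partial\Omega$ and by $f(\partial\Omega)$. For the stability theorem we add a comparison of the two norms in $L^2$ of the Euclidean sphere.\smallskip

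We have not obtained the first theorem for general infinite dimensional spaces. We prove it only for certain $\ell_p$-sums (Proposition \ref{p lp sums}), and the general case is stated as a problem at the end of the note. The second theorem is false in infinite dimensions, by a recent example of Tanaka \cite{Ta}.

\section{The contribution of John's ellipsoid to Tingley's problem}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm on $\RR^n$. For a matrix $A$, the symbol $|A|$ stands for the Hilbert--Schmidt norm, so that $|AB|\leq |A||B|$ and $|Av|\leq |A||v|$. If $\Omega$ has finite positive Lebesgue measure, $\av_\Omega(h)$ denotes the mean value of a function $h$ on $\Omega$. We shall use the standard facts about Lipschitz maps on $\RR^n$ (see \cite{EvGa}): they are differentiable almost everywhere, their derivative vanishes almost everywhere on their zero set, and those with values in $\RR^n$ send null sets to null sets.

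\subsection{John position and extension of Lipschitz maps}

A normed space $X=(\RR^n,\|\cdot\|_X)$ is in \emph{John position} if the Euclidean unit ball is the ellipsoid of largest volume contained in the closed unit ball of $X$. Every $n$-dimensional normed space is linearly isometric to a space in this position. We recall John's theorem in the form we need.

\begin{theorem}\label{thm John}{\rm(\cite{John}; see \cite[Lecture 3]{Ball})} Let $X=(\RR^n,\|\cdot\|_X)$ be in John position. Then
\begin{equation}\label{eq John norms} n^{-1/2}|x|\leq \|x\|_X\leq |x| \qquad (x\in\RR^n),
\end{equation}
and there exist Euclidean unit vectors $u_1,\ldots,u_m$ and positive numbers $c_1,\ldots,c_m$ such that, for all $x\in \RR^n$,
\begin{equation}\label{eq John decomposition} |\langle x,u_i\rangle|\leq \|x\|_X \quad (1\leq i\leq m), \qquad x=\sum_{i=1}^m c_i\langle x,u_i\rangle u_i .
\end{equation} $\hfill\Box$
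\end{theorem}

The $u_i$ are contact points of the two unit spheres. The inequality in \eqref{eq John decomposition} holds because a hyperplane which supports the ball of $X$ at $u_i$ also supports the Euclidean ball. Taking traces gives $\sum_i c_i=n$.\smallskip

A Lipschitz map into $X$ cannot in general be extended with the same constant. The next lemma preserves a Hilbert--Schmidt bound instead.

\begin{lemma}\label{l extension} Let $X=(\RR^n,\|\cdot\|_X)$ be in John position, and let $M$ be a non-empty subset of $\RR^n$. Suppose that $g:M\to\RR^n$ satisfies $\|g(a)-g(b)\|_X\leq L|a-b|$ for all $a,b\in M$. Then $g$ has a Lipschitz extension $G:\RR^n\to\RR^n$ with $|DG|\leq L\sqrt n$ almost everywhere.
\end{lemma}

\begin{proof} By \eqref{eq John decomposition}, the function $\langle g(\cdot),u_i\rangle$ is $L$-Lipschitz on $M$ for the Euclidean distance. Extend it, by McShane's formula, to an $L$-Lipschitz function $g_i:\RR^n\to\RR$. Then $G=\sum_i c_ig_iu_i$ is a Lipschitz extension of $g$.\smallskip

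If $t_1,\ldots,t_m\in\RR$ and $w=\sum_i c_it_iu_i$, then the Cauchy--Schwarz inequality and \eqref{eq John decomposition} give
$$|w|^2=\sum_i c_it_i\langle w,u_i\rangle\leq \Big(\sum_i c_it_i^2\Big)^{1/2}|w|.$$
Taking $t_i=\partial_kg_i$ and summing over $k$, we obtain $|DG|^2\leq\sum_i c_i|\nabla g_i|^2\leq L^2n$ almost everywhere.
\end{proof}

\subsection{Open sets of finite measure}

The following two lemmas contain all the information about $\partial\Omega$ that our estimates use. In both of them, $\Omega$ is a non-empty open subset of $\RR^n$ of finite measure.

\begin{lemma}\label{l fields} Let $V:\RR^n\to\RR^n$ be a Lipschitz map which vanishes on $\partial\Omega$. Then $\av_\Omega(\dv V)=0$ and
\begin{equation}\label{eq Hodge} \av_\Omega\big(|DV|^2\big)=\av_\Omega\big((\dv V)^2\big)+\tfrac12\av_\Omega\big(|DV-DV^t|^2\big).
\end{equation}
\end{lemma}

\begin{proof} Let $W$ be equal to $V$ on $\Omega$ and to $0$ elsewhere. A segment joining $\Omega$ to its complement meets $\partial\Omega$, so $W$ is Lipschitz. Moreover, $DW=DV$ on $\Omega$ and $DW=0$ off $\Omega$, almost everywhere. Since $\Omega$ has finite measure, the distance to $\partial\Omega$ is bounded on $\Omega$, and hence $W$ is bounded. Therefore $W$ lies in the Sobolev spaces $W^{1,1}(\RR^n)$ and $W^{1,2}(\RR^n)$.\smallskip

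The first membership gives $\int\dv W=0$. The second gives, by Plancherel's theorem, $\int\partial_kW_j\,\partial_jW_k=\int\partial_jW_j\,\partial_kW_k$ for all $j,k$, and thus $\int\tr((DW)^2)=\int(\dv W)^2$. Finally, $|A|^2=\tr(A^2)+\frac12|A-A^t|^2$ for every matrix $A$.
\end{proof}

\begin{lemma}\label{l chords} Let $v$ be a non-zero vector in $\RR^n$. Then the following statements hold:
\begin{enumerate}[$(a)$]
\item There exist distinct points $a,b\in\partial\Omega$ with $b-a\in\RR v$;
\item Let $\|\cdot\|_X$ and $\|\cdot\|_Y$ be norms on $\RR^n$, and let $F:\RR^n\to\RR^n$ be a Lipschitz map with $\|F(a)-F(b)\|_Y\geq\lambda\|a-b\|_X$ for all $a,b\in\partial\Omega$. Then $\av_\Omega(\|(DF)v\|_Y)\geq\lambda\|v\|_X$.
\end{enumerate}
\end{lemma}

\begin{proof} By Fubini's theorem, almost every line $\ell$ parallel to $v$ meets $\Omega$ in a set of finite length. For such a line, $\ell\cap\Omega$ is a countable disjoint union of bounded open segments with endpoints in $\partial\Omega$. These intersections are not all empty, which proves $(a)$.\smallskip

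For almost every $\ell$ we also know that $F$ is differentiable at almost every point of $\ell$. If $a$ and $b=a+rv$, with $r>0$, are the endpoints of one of the segments, then
$$\lambda r\|v\|_X\leq\|F(b)-F(a)\|_Y\leq\int_0^r\|DF(a+sv)v\|_Y\,ds .$$
Summing over the segments and integrating over the lines, we get $(b)$.
\end{proof}

\section{Solution to Tingley's problem for boundaries of domains}

The two main theorems rest on the following estimate. Its hypothesis compares each norm with the Euclidean norm of the \emph{other} space.

\begin{proposition}\label{p key} Let $X=(\RR^n,\|\cdot\|_X)$ and $Y=(\RR^n,\|\cdot\|_Y)$ be in John position, let $\Omega\subset\RR^n$ be a non-empty open set of finite measure, and let $1\leq L\leq2$. Suppose that $f:\partial\Omega\to\RR^n$ satisfies
\begin{equation}\label{eq mixed} \|f(a)-f(b)\|_Y\leq L|a-b| \quad\hbox{ and }\quad \|a-b\|_X\leq L|f(a)-f(b)|
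\end{equation}
for all $a,b\in\partial\Omega$. Put $\kappa=L^2-1$. Then there exist Lipschitz maps $F,G:\RR^n\to\RR^n$, extending $f$ and $f^{-1}$ respectively, such that:
\begin{enumerate}[$(a)$]
\item $\av_\Omega\big(|D(G\circ F)-I|^2\big)\leq 26\,n^2\kappa$;
\item $\av_\Omega\big(|(DF)^tDF-I|^2\big)\leq 64\,n^2\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof} The second inequality in \eqref{eq mixed} shows that $f$ is injective. Apply Lemma \ref{l extension} to $f$, with target $Y$, and to $f^{-1}:f(\partial\Omega)\to\RR^n$, with target $X$. We obtain extensions $F$ and $G$ with $|DF|\leq L\sqrt n$ and $|DG|\leq L\sqrt n$ almost everywhere. Write $A=DF$.\smallskip

The map $F$ might send a set of positive measure into the set where $G$ is not differentiable, so we regularize before using the chain rule. Let $(G_k)$ be mollifications of $G$ converging uniformly to $G$. Then $|DG_k|\leq L\sqrt n$ everywhere, and $D(G_k\circ F)=B_kA$ almost everywhere, where $B_k=(DG_k)\circ F$. A subsequence of $(B_k)$ converges weak$^*$ in $L^\infty$ to a matrix field $B$. Passing to the limit in the sense of distributions, we get
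$$D(G\circ F)=BA \quad\hbox{ and }\quad |B|\leq L\sqrt n\quad\hbox{ almost everywhere.}$$

The Lipschitz map $V=G\circ F-\mathrm{id}$ vanishes on $\partial\Omega$, and $\dv V=\tr(BA)-n$. By Lemma \ref{l fields}, $\av_\Omega(\tr(BA))=n$. Since $|B-A^t|^2=|B|^2+|A|^2-2\tr(BA)$, it follows that
$$\av_\Omega\big(|B-A^t|^2\big)\leq 2nL^2-2n=2n\kappa .$$
Set $R=(B-A^t)A$. As $|A|^2\leq4n$, we have
\begin{equation}\label{eq R} DV=(A^tA-I)+R \quad\hbox{ and }\quad \av_\Omega\big(|R|^2\big)\leq 8n^2\kappa .
\end{equation}

We now estimate the two terms on the right hand side of \eqref{eq Hodge}. From $|\tr(BA)|\leq nL^2$ we deduce that $\dv V\leq n\kappa$ and $|\dv V|\leq5n$. Since $\dv V$ has mean zero on $\Omega$, the first bound implies that $\av_\Omega(|\dv V|)\leq2n\kappa$, and hence $\av_\Omega((\dv V)^2)\leq10n^2\kappa$. The matrix $A^tA-I$ is symmetric, so \eqref{eq R} gives
$$\tfrac12\av_\Omega\big(|DV-DV^t|^2\big)=\tfrac12\av_\Omega\big(|R-R^t|^2\big)\leq 16n^2\kappa .$$
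Statement $(a)$ follows from \eqref{eq Hodge}. Statement $(b)$ follows from $(a)$, \eqref{eq R} and the triangle inequality in $L^2(\Omega)$, because $\sqrt{26}+\sqrt8<8$.
\end{proof}

We first consider the case $L=1$.

\begin{proposition}\label{p rigid motion} In the setting of Proposition \ref{p key}, suppose that $L=1$ and that $\Omega$ is connected. Then there exist an orthogonal matrix $T$ and a vector $y_0$ such that $f(a)=Ta+y_0$ for all $a\in\partial\Omega$.
\end{proposition}

\begin{proof} Let $F$ and $G$ be given by Proposition \ref{p key}. By $(a)$, the map $G\circ F-\mathrm{id}$ is constant on $\Omega$. It vanishes on $\partial\Omega$, so $G\circ F=\mathrm{id}$ on $\Omega$. In particular, $F$ is injective on $\Omega$, and $F(\Omega)$ is open by invariance of domain.\smallskip

By $(b)$, there is a null set $Z\subset\Omega$ such that $DF(x)$ exists and is orthogonal for every $x\in\Omega\setminus Z$. The set $F(Z)$ is null too. Hence almost every $y\in F(\Omega)$ is a point of differentiability of $G$ of the form $y=F(x)$, with $x\in\Omega\setminus Z$. At such a point $DG(y)DF(x)=I$, so $DG(y)$ is orthogonal. Consequently, $F$ is non-expansive for the Euclidean distance on each Euclidean ball contained in $\Omega$, and the same is true of $G$ on each Euclidean ball contained in $F(\Omega)$.\smallskip

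Given $x\in\Omega$, take open Euclidean balls $O\subset\Omega$ and $O'\subset F(\Omega)$ with $x\in O$ and $F(O)\subset O'$. For $a,b\in O$ we have
$$|a-b|=|G(F(a))-G(F(b))|\leq|F(a)-F(b)|\leq|a-b| .$$
Thus $F$ agrees on $O$ with a Euclidean rigid motion. Since $\Omega$ is connected, this motion does not depend on $x$. By continuity, it agrees with $F=f$ on $\partial\Omega$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm rigidity} Let $X$ be a normed space of finite dimension $n\geq1$, and let $\Omega\subset X$ be a domain of finite Lebesgue measure, for instance a bounded domain. Let $Y$ be a normed space with $\dim Y\leq n$, and let $f:\partial\Omega\to Y$ be an isometric embedding. Then $f$ extends to a unique surjective affine isometry from $X$ onto $Y$.
\end{theorem}

\begin{proof} Suppose first that $\dim Y=n$, and put both spaces in John position. By \eqref{eq John norms}, $f$ satisfies \eqref{eq mixed} with $L=1$. Proposition \ref{p rigid motion} provides a linear bijection $T$ and a vector $y_0$ such that $f=T+y_0$ on $\partial\Omega$. By Lemma \ref{l chords}$(a)$, every $v\in X$ is a multiple of a difference of two points of $\partial\Omega$. It follows that $\|Tv\|_Y=\|v\|_X$, and also that the affine extension is unique.\smallskip

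If $\dim Y<n$, regard $Y$ as a subspace of an $n$-dimensional normed space and apply the first part. Lemma \ref{l chords}$(a)$ shows that the injective map $T$ takes its values in $Y$, which is impossible.
\end{proof}

Taking for $\Omega$ the open unit ball, we recover the finite dimensional case of Tingley's problem. Indeed, if $f(S(X))=S(Y)$, then the bounded set $S(Y)$ is symmetric about both $0$ and $y_0$, whence $y_0=0$. Taking for $\Omega$ the interior of a convex body, we recover the rigidity of convex boundaries. The next corollary requires no convexity.

\begin{corollary}\label{c hypersurfaces} Let $X$ and $Y$ be normed spaces of the same finite dimension $n\geq2$, let $M\subset X$ be compact, and let $f:M\to Y$ be an isometric embedding. Then the following statements hold:
\begin{enumerate}[$(a)$]
\item If $X\setminus M$ is disconnected, then $X$ and $Y$ are linearly isometric;
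\item If $M$ is homeomorphic to a closed connected $(n-1)$-manifold, then $f$ extends to an affine isometry of $X$ onto $Y$.
\end{enumerate}
\end{corollary}

\begin{proof} In $(a)$, the set $X\setminus M$ has a bounded component $\Omega$, and $\partial\Omega\subset M$. In $(b)$, the Jordan--Brouwer theorem provides such a component with $\partial\Omega=M$. Apply Theorem \ref{thm rigidity} to $f|_{\partial\Omega}$.
\end{proof}

Hypothesis \eqref{eq mixed} also leaves room for distances which do not satisfy the triangle inequality.

\begin{corollary}\label{c quasi} Let $X$ and $Y$ be $n$-dimensional spaces with continuous quasi-norms $\rho_X$ and $\rho_Y$. Suppose that each of the two unit balls contains the ellipsoid of largest volume inscribed in its convex hull. Then every surjection $f:S(X)\to S(Y)$ satisfying $\rho_Y(f(a)-f(b))=\rho_X(a-b)$ for all $a,b\in S(X)$ extends to a linear isometry of $X$ onto $Y$.
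\end{corollary}

\begin{proof} Let $\|\cdot\|_X$ and $\|\cdot\|_Y$ be the norms whose unit balls are the two convex hulls, and put them in John position. Then $\|\cdot\|_X\leq\rho_X\leq|\cdot|$ and $\|\cdot\|_Y\leq\rho_Y\leq|\cdot|$, so \eqref{eq mixed} holds with $L=1$ on the boundary $S(X)$ of the bounded domain $\{\rho_X<1\}$. Proposition \ref{p rigid motion} gives $f=T+y_0$. As before, $\rho_Y\circ T=\rho_X$ by Lemma \ref{l chords}$(a)$, and $y_0=0$ by symmetry.
\end{proof}

None of the three hypotheses in Theorem \ref{thm rigidity} can be omitted, as the following non-affine isometric embeddings show.
\begin{enumerate}[$(a)$]
\item \emph{Connectedness.} In $\ell_\infty^2$, let $Q=(-1,1)^2$ and $\Omega=Q\cup(Q+(10,0))$. Fix $\partial Q$ and translate the boundary of the second square by $(0,1)$.
\item \emph{Finite measure.} In $\ell_\infty^2$, let $\Omega$ be the upper half-plane, and let $f(t,0)=(t,|t|)$.
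\item \emph{Dimension.} Let $\Omega$ be the unit disc of $X=\ell_2^2$, let $Y=X\oplus^\infty\RR$, and let $f(a_1,a_2)=((a_1,a_2),|a_1|)$.
\end{enumerate}\smallskip

We turn to the second main result. The Banach--Mazur distance $d(X,Y)$ is the infimum of $\|T\|\,\|T^{-1}\|$ over all linear bijections $T:X\to Y$. We shall use Borsuk's separation theorem \cite[Theorem VI 13]{HuWa}: for $n\geq2$, a compact subset of $\RR^n$ has disconnected complement if and only if it admits a continuous map into the $(n-1)$-sphere which is not null-homotopic. In particular, this property of a compact subset of $\RR^n$ is invariant under homeomorphisms.

\begin{theorem}\label{thm stability} For each $n\geq2$ there exists a constant $C_n$ with the following property. Let $X$ and $Y$ be $n$-dimensional normed spaces, let $\Omega$ be any non-empty bounded open subset of $X$, and let $0\leq\varepsilon\leq1$. Suppose that $f:\partial\Omega\to Y$ satisfies
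$$(1+\varepsilon)^{-1}\|a-b\|_X\leq\|f(a)-f(b)\|_Y\leq(1+\varepsilon)\|a-b\|_X$$
for all $a,b\in\partial\Omega$. Then $d(X,Y)\leq1+C_n\,\varepsilon^{1/(2n+2)}$.
\end{theorem}

\begin{proof} Put both spaces in John position, and set $L=1+\varepsilon$. Let $\Sigma$ be the Euclidean unit sphere, with its rotation invariant probability measure $\sigma$. Define
$$\mu=\max_{U\in O(n)}\int_\Sigma\|v\|_X\|Uv\|_Y\,d\sigma(v),\qquad \eta=8n\sqrt{L^2-1}.$$
By the invariance of $\sigma$, the number $\mu$ does not change when $X$ and $Y$ are interchanged. We claim that
\begin{equation}\label{eq L2 X} \int_\Sigma\|v\|_X^2\,d\sigma(v)\leq\mu+\eta+\varepsilon .
\end{equation}

Let $A$ be any $n\times n$ matrix, and write $A=UP$, with $U$ orthogonal and $P=(A^tA)^{1/2}$. Since $|s-1|\leq|s^2-1|$ for $s\geq0$, we have $|A-U|=|P-I|\leq|A^tA-I|$. Both norms are dominated by the Euclidean norm, and therefore
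\begin{equation}\label{eq one matrix} \int_\Sigma\|v\|_X\|Av\|_Y\,d\sigma(v)\leq\mu+|A^tA-I| .
\end{equation}
By \eqref{eq John norms}, $f$ satisfies \eqref{eq mixed}. Let $F$ be the extension of $f$ given by Proposition \ref{p key}. Lemma \ref{l chords}$(b)$ gives $L^{-1}\|v\|_X\leq\av_\Omega(\|(DF)v\|_Y)$ for every $v\in\Sigma$. Multiply by $\|v\|_X$ and integrate over $\Sigma$. Using \eqref{eq one matrix} and Proposition \ref{p key}$(b)$, we obtain
$$L^{-1}\int_\Sigma\|v\|_X^2\,d\sigma(v)\leq\mu+\av_\Omega\big(|(DF)^tDF-I|\big)\leq\mu+\eta .$$
As $1-L^{-1}\leq\varepsilon$ and the integral is at most $1$, this proves \eqref{eq L2 X}.\smallskip

The compact set $\partial\Omega$ has disconnected complement. By Borsuk's theorem, so does its homeomorphic image $f(\partial\Omega)$. Let $\Omega'$ be a bounded component of $Y\setminus f(\partial\Omega)$. Then $\partial\Omega'\subset f(\partial\Omega)$, and we can apply the preceding argument to $f^{-1}|_{\partial\Omega'}$. This yields
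\begin{equation}\label{eq L2 Y} \int_\Sigma\|v\|_Y^2\,d\sigma(v)\leq\mu+\eta+\varepsilon .
\end{equation}

Choose $U\in O(n)$ attaining the maximum in the definition of $\mu$, and let $h(v)=\|v\|_X-\|Uv\|_Y$. Adding \eqref{eq L2 X} and \eqref{eq L2 Y}, and using $L^2-1\leq3\varepsilon$, we get
$$\int_\Sigma h^2\,d\sigma\leq2\eta+2\varepsilon\leq30\,n\sqrt\varepsilon .$$
Let $s=\max_\Sigma|h|$, and note that $s\leq1$. The function $h$ is $2$-Lipschitz for the Euclidean distance, so $|h|\geq s/2$ on a spherical cap of Euclidean radius $s/4$. This cap has measure at least $\gamma_ns^{n-1}$, where $\gamma_n>0$ depends only on $n$. Hence
$$s^{n+1}\leq120\,n\,\gamma_n^{-1}\sqrt\varepsilon .$$
Finally, by \eqref{eq John norms}, both $U:X\to Y$ and its inverse have norm at most $1+\sqrt n\,s$. Thus $d(X,Y)\leq(1+\sqrt n\,s)^2\leq 1+3ns$, which concludes the proof.
\end{proof}

Theorem \ref{thm stability} has no infinite dimensional version. Tanaka \cite{Ta} has constructed non-isomorphic separable Banach spaces $X$ and $Y$ which admit bi-Lipschitz bijections of distortion arbitrarily close to $1$. Each of these bijections maps $S(X)$ onto the boundary of a bounded domain in $Y$.\smallskip

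Theorem \ref{thm rigidity}, on the other hand, does hold in some infinite dimensional spaces, for a different reason: interior points are weak limits of boundary points. We use the familiar identity
\begin{equation}\label{eq mp} \lim_k\|z+\xi_k\|^p=\|z\|^p+\lim_k\|\xi_k\|^p ,
\end{equation}
known as property $(m_p)$ (see \cite{KaWe}). It holds in every $\ell_p$-sum of finite dimensional spaces whenever $(\xi_k)$ is weakly null and the last limit exists.

\begin{proposition}\label{p lp sums} Let $1<p<\infty$, and let $X$ and $Y$ be $\ell_p$-sums of infinite sequences of non-zero finite dimensional normed spaces. Suppose that $Y$ is strictly convex, and let $\Omega$ be a bounded domain in $X$. Then every isometric embedding $f:\partial\Omega\to Y$ extends to an affine isometric embedding of $X$ into $Y$.
\end{proposition}

\begin{proof} Let $e_k$ be a unit vector in the $k$-th summand of $X$. For $x\in\Omega$, the ray $x+\RR^+e_k$ meets $\partial\Omega$, and $\Omega$ is bounded. Hence there is a sequence $(a_k)$ in $\partial\Omega$ converging weakly to $x$. Since $Y$ is reflexive, we may assume that $(f(a_k))$ converges weakly to a point $F(x)$, and that the limits
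$$r(x)=\lim_k\|a_k-x\|,\qquad r'(x)=\lim_k\|f(a_k)-F(x)\|$$
exist. For $x\in\partial\Omega$ we take the constant sequence, so that $F(x)=f(x)$ and $r(x)=r'(x)=0$.\smallskip

Let $(a_k)$ and $(b_l)$ be the sequences chosen for $x,z\in\overline\Omega$. Computing $\lim_l\lim_k\|a_k-b_l\|^p$ in both spaces by means of \eqref{eq mp}, we obtain
$$\|x-z\|^p+r(x)^p+r(z)^p=\|F(x)-F(z)\|^p+r'(x)^p+r'(z)^p .$$
The case $x=z$ gives $r=r'$, and hence $F$ is an isometry on $\overline\Omega$. By the strict convexity of $Y$, it preserves midpoints on each ball contained in $\Omega$, so it is affine there. Since $\Omega$ is connected, $F$ is the restriction of a single affine map, whose linear part is isometric.
\end{proof}

The proof of Proposition \ref{p key} integrates over $\Omega$ and takes a trace, and we do not know how to replace these operations in general. We leave the following question open, even for the compact C$^*$-algebras studied in \cite{PeTa}.

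\begin{problem} Let $\Omega$ and $\Omega'$ be bounded domains in infinite dimensional Banach spaces $X$ and $Y$. Is every surjective isometry $f:\partial\Omega\to\partial\Omega'$ the restriction of an affine isometry of $X$ onto $Y$?
\end{problem}

\end{document}
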